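\documentclass[11pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xspace}
\usepackage{paralist}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\santa}{\textsc{SantaClaus}\xspace}
\newcommand{\makespan}{\textsc{Makespan}\xspace}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}

\title{Santa Claus meets Makespan: \\ A Short Proof by Averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the reduction from the Santa Claus problem to makespan minimization
on unrelated machines. Bamas, Lindermayr, Megow, Rohwedder and Schl\"oter
proved that a $(2-1/\alpha)$-approximation for makespan minimization yields an
$(\alpha+\epsilon)$-approximation for Santa Claus. The technical part of their
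proof restricts each player to polynomially many configurations, through
several stages of rounding and sparsification.

We give a shorter, self-contained proof of the same theorem. Our configurations
are the averages of $\cO(\log n)$ vectors from a fixed list of $\cO(\log n)$
uniform vectors, where $n$ is the number of resources. They do not depend on
the players or their values, and one paragraph shows that they suffice. The
scheduling gadget of Bamas et al.\ then applies directly to the unrounded
instance.
\end{abstract}

\section{Introduction}

This paper concerns two classical assignment problems with opposite objectives,
\santa and \makespan, and the reduction that links their approximability.

An instance of \santa consists of a set $P$ of players, a set $R$ of $n$
indivisible resources, and a rational value $v_{ij}\ge 0$ for each $i\in P$ and
$j\in R$. An allocation gives disjoint bundles $A_i\subseteq R$ to the players.
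Its value, to be maximized, is $\min_{i\in P}\sum_{j\in A_i}v_{ij}$. The
problem owes its name to Bansal and Sviridenko~\cite{BS06}. Chakrabarty,
Chuzhoy and Khanna~\cite{CCK09} approximate it within $n^{\epsilon}$ in
polynomial time for every fixed $\epsilon>0$, and every factor below $2$ is
NP-hard~\cite{BD05}.

In \makespan, each job has to be placed on one machine, and its size, which may
be infinite, depends on that machine. A machine's load is the sum of the sizes
placed on it. The makespan, to be minimized, is the largest load. Lenstra,
Shmoys and Tardos~\cite{LST90} found a $2$-approximation and proved that every
factor below $3/2$ is NP-hard.

Bamas, Lindermayr, Megow, Rohwedder and Schl\"oter~\cite{BLMRS24} showed that
beating the factor $2$ for \makespan by a constant would give a constant factor
for \santa. Our contribution is a simpler proof of this result, in full
generality.

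\begin{theorem}[{\cite[Theorem~1]{BLMRS24}}]\label{thm:main}
Let $\alpha\ge 2$, and suppose that \makespan has a polynomial-time
$(2-1/\alpha)$-approximation algorithm. Then, for every $\epsilon>0$, \santa
has a polynomial-time $(\alpha+\epsilon)$-approximation algorithm.
\end{theorem}

The reduction also transfers lower bounds. Azar, Panigrahi and
Vardi~\cite{APV26} recently used its two-value case to rule out every constant
factor below $2$ for \makespan under the Almost-Exponential Time Hypothesis.
Their result is conditional and builds on the reduction, so it does not replace
a proof of Theorem~\ref{thm:main}.

The only earlier proof we know is the original one. It uses a short scheduling
gadget that has a machine for every player and every \emph{configuration}, that
is, every multiset of values that the player may aim for. The difficulty is to
make do with polynomially many configurations. In~\cite[Appendix~B]{BLMRS24}
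this takes the following steps:
\begin{compactenum}
\item[$(i)$] Large values are capped, tiny values are deleted, and the others
are rounded geometrically.
\item[$(ii)$] The multiplicity of each value is rounded geometrically as well.
This still leaves superpolynomially many configurations.
\item[$(iii)$] The values are split into $\lceil 1/\epsilon^3\rceil$
interleaved classes. In each class, a greedy procedure keeps a subsequence with
increasing multiplicities, and such subsequences are counted by an encoding
argument.
\item[$(iv)$] The discarded resources are charged to the remaining ones through
a geometric series.
\end{compactenum}
The gadget is then applied to an auxiliary problem on the rounded instance, in
which bundles have to match configurations exactly. We keep the gadget, and we
replace the four steps and the auxiliary problem by one short statement about
vectors, Lemma~\ref{lem:dominate}.

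\subsection{Techniques}

List the values in a bundle in non-increasing order. The simplest lists of
total value $1$ are the \emph{uniform} ones, $u_k=(1/k,\dots,1/k,0,\dots,0)$
with $k$ non-zero entries. Every other list is a non-negative combination of
these; for instance, $(5,2,2,0)=3u_1+6u_3$. We round this combination instead
of the values. At a small loss, only $\cO(\log n)$ of the vectors $u_k$ are
needed, and their coefficients can be measured in units of $1/K$ with
$K=\cO(\log n)$. There are just $2^{\cO(\log n)}$ ways to distribute $K$ units
among these vectors.

The coefficients add up to the value of the bundle, so the loss can be read off
from them, and large or tiny values need no separate treatment. Moreover, each
resulting configuration has total value exactly $1$. This is what the gadget
requires, so the preprocessing and the normalization of job sizes
in~\cite{BLMRS24} disappear too.

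The tools we combine are known. Writing a monotone density as a mixture of
uniform ones is classical; see Williamson~\cite{Wil56}. Approximating it on a
fixed geometric grid goes back to Birg\'e~\cite{Bir87}; see~\cite{DDSVV13} for
a discrete version. Enumerating $\cO(\log n)$ integers with sum $\cO(\log n)$
is the guessing technique of Chekuri and Khanna~\cite{CK05} for multiple
knapsack. Closest to Lemma~\ref{lem:dominate} is the work of Chakrabarty and
Swamy~\cite{CS19} on ordered norms, who use the same grid of positions to build
a polynomial-size net of non-increasing weight vectors. Finally, the gadget in
Section~\ref{sec:gadget} and its analysis are those
of~\cite[Section~2.1.2]{BLMRS24}, with lower bounds on values in place of exact
value types. We prove everything we use.

\subsection{Definitions and notation}

We write $[n]=\{1,\dots,n\}$, and $\opt(I)$ for the optimum of an instance $I$
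of either problem. Inequalities between vectors are meant coordinate-wise. A
vector $x\in\mathbb R^n$ is \emph{sorted} if $x_1\ge\dots\ge x_n\ge 0$, and we
put $|x|=\sum_k x_k$. For $k\in[n]$, the vector $u_k\in\mathbb R^n$ equals
$1/k$ on the first $k$ coordinates and $0$ on the others, so $|u_k|=1$.

The accuracy is controlled by a constant integer $r\ge 1$, and we set
$\gamma=1+1/r$. Since $\gamma^r\ge 2$, an interval $[1,N]$ contains at most
$1+r\log_2 N$ powers of $\gamma$.

\section{From Santa Claus to makespan minimization}

We prove the following form of the reduction.

\begin{lemma}\label{lem:reduction}
Every \santa instance $I$ can be transformed in polynomial time into a
\makespan instance $I'$ with two properties.
\begin{compactenum}
\item[(a)] If $\opt(I)\ge\gamma^2$, then $\opt(I')\le 1$.
\item[(b)] From any schedule for $I'$ of makespan $L<2$, we can compute in
polynomial time an allocation for $I$ of value at least $2-L$.
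\end{compactenum}
\end{lemma}

The theorem follows by guessing the optimum in the usual way.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $r=\lceil 7\alpha/\epsilon\rceil$, so that
$\alpha\gamma^3\le\alpha(1+7/r)\le\alpha+\epsilon$. After clearing
denominators, the given instance $I$ has integer values. For each of the
polynomially many powers $T$ of $\gamma$ with $1\le T\le\sum_{i,j}v_{ij}$,
multiply all values by $\gamma^2/T$, apply Lemma~\ref{lem:reduction}, and run
the \makespan algorithm. Whenever the makespan is below $2$, compute an
allocation by~(b). Output the allocation that is best for $I$, or an arbitrary
one if none was computed.

If $\opt(I)=0$, any output is optimal. Otherwise, one of the guesses satisfies
$T\le\opt(I)<\gamma T$. For this guess, (a) gives $\opt(I')\le 1$, so the
computed makespan is at most $2-1/\alpha$. By~(b), the allocation has value at
least $1/\alpha$ in the scaled instance. Its value in $I$ is therefore at least
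\[
  \frac{T}{\alpha\gamma^2}\;\ge\;\frac{\opt(I)}{\alpha\gamma^3}
  \;\ge\;\frac{\opt(I)}{\alpha+\epsilon}\,. \qedhere
\]
\end{proof}

It remains to prove Lemma~\ref{lem:reduction}. We first define the
configurations and then build $I'$ from them.

\subsection{Configurations as averages of uniform vectors}

Let
\[
  G=\bigl\{\lceil\gamma^t\rceil : t\in\mathbb Z_{\ge0},\ \gamma^t\le n\bigr\}
  \subseteq[n]
  \qquad\text{and}\qquad K=r|G| \,.
\]
A \emph{configuration} is an average of $K$ vectors from $\{u_g:g\in G\}$,
where repetitions are allowed. Thus the set of configurations is
\[
  \cC=\Bigl\{\frac1K\sum_{g\in G}a_g u_g \;:\;
  a\in\mathbb Z_{\ge0}^G,\ \sum_{g\in G}a_g=K\Bigr\} \,.
\]
Every $c\in\cC$ has $|c|=1$. As $|G|\le 1+r\log_2 n$, the number of choices for
$a$ is
\[
  \binom{K+|G|-1}{K}\;\le\;2^{(r+1)|G|}\;\le\;(2n^r)^{r+1} \,,
\]
so we can list $\cC$ in polynomial time.

\begin{lemma}\label{lem:dominate}
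For every sorted $x\in\mathbb R^n$ with $|x|\ge\gamma^2$, there is a
configuration $c\in\cC$ with $c\le x$.
\end{lemma}

\begin{proof}
Put $x_{n+1}=0$ and $\lambda_k=k(x_k-x_{k+1})\ge0$. Telescoping gives
$x=\sum_{k=1}^n\lambda_ku_k$, and hence $\sum_k\lambda_k=|x|$. For $k\in[n]$,
take the integer $t$ with $\gamma^t\le k<\gamma^{t+1}$. Then
$g=\lceil\gamma^t\rceil\in G$ satisfies $g\le k\le\gamma g$, and so
$u_k\ge u_g/\gamma$. Using this bound for every $k$ and collecting terms, we
obtain coefficients $\mu_g\ge0$ with
\[
  x\;\ge\;\sum_{g\in G}\mu_gu_g
  \qquad\text{and}\qquad
  \sum_{g\in G}\mu_g=\frac{|x|}{\gamma}\ge\gamma \,.
\]
Now $\sum_{g\in G}\lfloor K\mu_g\rfloor\ge\gamma K-|G|=K$, so there are
integers $0\le a_g\le K\mu_g$ with sum exactly $K$. The configuration
$c=\frac1K\sum_{g}a_gu_g$ satisfies $c\le\sum_g\mu_gu_g\le x$.
\end{proof}

\subsection{Reduction to makespan minimization}\label{sec:gadget}

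We read a configuration $c$ as a list of requests, the $k$-th of which asks for
a resource of value at least $c_k$. The requests become jobs that exactly fill
one machine. A player chooses $c$ by putting one more job, of size $1$, on this
machine. This pushes requests away, and each displaced request has to occupy a
resource that fulfills it.

\paragraph{Construction.}
The instance $I'$ has a \emph{resource-machine} $M_j$ for each $j\in R$, and a
\emph{configuration-machine} $M_{i,c}$ for each $i\in P$ and $c\in\cC$. Each
player $i$ owns the following jobs:
\begin{compactitem}
\item A \emph{player-job} $J_i$, which has size $1$ on each machine $M_{i,c}$
with $c\in\cC$.
\item A \emph{request} $J_{i,c,k}$ for each $c\in\cC$ and $k\in[n]$ with
$c_k>0$. It has size $c_k$ on $M_{i,c}$, and size $1$ on each $M_j$ with
$v_{ij}\ge c_k$.
\end{compactitem}
All other sizes are infinite. The construction takes polynomial time, since
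$\cC$ can be listed in polynomial time. The next two lemmas are parts (a) and
(b) of Lemma~\ref{lem:reduction}.

\begin{lemma}
If $\opt(I)\ge\gamma^2$, then $\opt(I')\le1$.
\end{lemma}

\begin{proof}
Let $(A_i)_{i\in P}$ be an optimal allocation, and consider a player $i$. Order
$A_i$ by non-increasing value $v_{ij}$, and let $x$ be the list of these
values, padded with zeros to length $n$. By Lemma~\ref{lem:dominate}, some
$c\in\cC$ satisfies $c\le x$. Place $J_i$ on $M_{i,c}$. If $c_k>0$, then
$x_k\ge c_k>0$, so $A_i$ has a $k$-th resource $j$, and $v_{ij}\ge c_k$. Place
$J_{i,c,k}$ on $M_j$. For each $c'\ne c$, place all requests $J_{i,c',k}$ on
$M_{i,c'}$.

The machine $M_{i,c}$ holds only $J_i$, and each $M_{i,c'}$ with $c'\neq c$ has
load $|c'|=1$. As the bundles are disjoint, each resource-machine holds at most
one job, of size $1$.
\end{proof}

\begin{lemma}
From any schedule for $I'$ of makespan $L<2$, we can compute in polynomial time
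an allocation for $I$ of value at least $2-L$.
\end{lemma}

\begin{proof}
Since $L<2$, each resource-machine $M_j$ holds at most one job. If it holds
one, give resource $j$ to the owner of that job. Hand out the other resources
arbitrarily.

Consider a player $i$, and let $M_{i,c}$ be the machine that holds $J_i$. Let
$S$ be the set of indices $k$ for which $J_{i,c,k}$ is placed elsewhere. As
$|c|=1$, the load of $M_{i,c}$ is $2-\sum_{k\in S}c_k$, and hence
$\sum_{k\in S}c_k\ge2-L$. For each $k\in S$, the request $J_{i,c,k}$ is alone
on a resource-machine $M_j$ with $v_{ij}\ge c_k$. These resources are distinct
and all go to player $i$, who thus receives a value of at least $2-L$.
\end{proof}

This proves Lemma~\ref{lem:reduction}, and with it Theorem~\ref{thm:main}.

\section{Final remarks}

One family of configurations, determined by $n$ and the accuracy, serves all
players and all instances. The values enter $I'$ only through the comparisons
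$v_{ij}\ge c_k$. We have not revisited the other results of~\cite{BLMRS24},
which concern two-value instances and matroid generalizations.

As in the original proof, the degree of the polynomial running time grows as
$\epsilon$ tends to $0$. It would be interesting to find a reduction that is
polynomial in $1/\epsilon$ as well, or one that avoids the loss of $\epsilon$
altogether.

\end{document}
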